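\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\LBMO}{\mathrm{LBMO}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[The low Mach number limit with unbounded vorticity]{A short proof of the low Mach number limit for 2D isentropic Euler flows with unbounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hassainia proved the incompressible limit of the 2D isentropic Euler system for ill-prepared data whose vorticities are bounded in $L^p\cap\BMO_F$. We give a short proof of a stronger statement. The lifespan follows from the maximum principle for the vorticity, without propagating any $\BMO$ norm. The $\BMO_F$ norm is then propagated by one application of Fubini's theorem. No Whitney covering, multiplier space or compactness argument is needed. The result holds for every nondecreasing weight $F$, and the limit is always global in time. For $\LBMO$ the lifespan improves from $\log\log\log\eps^{-1}$ to a multiple of $\log\log\eps^{-1}/\log\log\log\eps^{-1}$.
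\end{abstract}

\maketitle

\section{Introduction}

Fix $\bar\gamma>0$. The isentropic Euler system on $\R^2$ with Mach number $\eps$ is
\begin{equation}\label{EC}
\begin{aligned}
\partial_tv+\eps^{-1}\nabla c&=-v\cdot\nabla v-\bar\gamma c\nabla c,\\
\partial_tc+\eps^{-1}\dv v&=-v\cdot\nabla c-\bar\gamma c\dv v.
\end{aligned}
\end{equation}
We write $U=(v,c)$, $\omega=\curl v$, $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=I-\QQ$. The expected limit as $\eps\to0$ is the incompressible Euler equation
\begin{equation}\label{EI}
\partial_t\omega+\dv(u\omega)=0,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}

For $r>0$ put
\[
\ell(r)=1+\log^+(1/r).
\]
For an open ball $B$ of radius $r$, write $\ell(B)=\ell(r)$ and $f_B=\fint_Bf$, and let $kB$ be the concentric ball of radius $kr$. Given a nondecreasing $F:[1,\infty)\to[1,\infty)$, set
\[
\|f\|_{\BMO}=\sup_B\fint_B|f-f_B|,\qquad
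\|f\|_{\BMO_F}=\|f\|_{\BMO}+\sup_{B',B}\frac{|f_{B'}-f_B|}{F\big(\ell(B')/\ell(B)\big)}.
\]
In the last supremum $2B'\subset B$ and $B$ has radius at most $1$. The weight $F=1+\log$ gives the space $\LBMO$, which contains unbounded functions.\footnote{This is the definition in \cite{BK}. The display in the introduction of \cite{H} omits the ``$1+$'', but \cite{H} identifies $\LBMO$ with $\BMO_{1+\log}$; see the proof of Proposition~1 there.} We use the notation
\[
X=L^p\cap\BMO_F,\qquad Y=L^p\cap\BMO,\qquad \Lambda=\log\log\eps^{-1},
\]
with the sum norm on intersections. The data satisfy, for fixed $s\in(0,1)$, $p\in(1,2)$ and $\alpha,R>0$,
\begin{equation}\label{data}
\|U_{0,\eps}\|_{H^{2+s}}\le R(\log\eps^{-1})^\alpha=Re^{\alpha\Lambda},\qquad \|\omega_{0,\eps}\|_X\le R.
\end{equation}

\subsection{Previous results}
The incompressible limit goes back to Klainerman and Majda \cite{KM} for well-prepared data and to Ukai \cite{U} for ill-prepared data. Dutrifoy and Hmidi \cite{DH} used Strichartz estimates to let the Sobolev norms of the data diverge, and so reached Yudovich's solutions \cite{Y}. Hmidi and Sulaiman \cite{HS} treated critical Besov data. For \eqref{EI}, Vishik \cite{V} proved uniqueness in a class containing $\BMO$ vorticities, and Bernicot and Keraani \cite{BK} proved global well-posedness in $L^p\cap\LBMO$. For $\BMO$ itself, the recent preprint \cite{SK} establishes norm inflation.

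The best result known to us for the data \eqref{data} is Hassainia's \cite[Theorems 1 and 4]{H}. It assumes that $\alpha<1$ and that $F$ is unbounded, is submultiplicative up to a constant, and satisfies an integral tail condition. Let $\cM(x)=\int_0^xdy/F(e^{\kappa y})$, with a constant $\kappa\ge1$. The conclusions, for small $\eps$, are as follows.
\begin{itemize}
\item[(H1)] If $\int_1^\infty\frac{dx}{xF(x)}=\infty$, the solution exists up to time $C_0^{-1}\cM((1-\alpha)\Lambda)$, and until then $\|\omega_\eps(t)\|_X\le C_0(\cM^{-1})'(C_0(1+t))$. For $\LBMO$ the stated time is $\log\Lambda$ and the stated bound is $C_0e^{C_0t}$.
\item[(H2)] If the integral converges, the solution exists up to a time $T_0$ independent of $\eps$, and until then $\|\omega_\eps(t)\|_X\le C_0$.
\item[(H3)] On these intervals $(\dv v_\eps,\nabla c_\eps)$ is bounded in $L^1_tC^{s/3}$ by a positive power of $\eps$. If $\omega_{0,\eps}\to\omega_0$ in $L^p$, then $\omega_\eps(t)$ converges in $L^q$, $p\le q<\infty$, to the solution of \eqref{EI}, which obeys the same bounds.
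\end{itemize}
We know of no proof other than the original one. Its core is a transport theorem in $\BMO_F$ for compressible fields. That theorem requires a composition estimate, proved by Whitney coverings as in \cite{BK,BH,CMZ}. It also requires an auxiliary multiplier space $\mathrm{LMO}_F$, with its own product, functional calculus and composition estimates.

\subsection{The result}
Put
\[
G=\min(F,1+\log),\qquad \cN(x)=\int_0^x\frac{dy}{G(e^y)}.
\]
Since $\cN(x)\ge\log(1+x)$, the function $\cN$ is a bijection of $[0,\infty)$, and $G(\exp\cN^{-1}(t))\le e^t$.

\begin{theorem}\label{main}
Let $F:[1,\infty)\to[1,\infty)$ be nondecreasing, assume \eqref{data}, and let $\delta=s/64$. There are $\eps_0,\theta,C_0>0$, depending only on $s,p,\alpha,R,F,\bar\gamma$, such that the following holds for $\eps<\eps_0$ with
\[
\tau_\eps=\frac{\theta\Lambda}{G(\Lambda)}\ge\frac{\theta\Lambda}{1+\log\Lambda}.
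\]
\begin{itemize}
\item[(a)] System \eqref{EC} has a unique solution $U_\eps\in C([0,\tau_\eps];H^{2+s})$ with datum $U_{0,\eps}$, and
\[
\int_0^{\tau_\eps}\|(\QQ v_\eps,c_\eps)\|_{C^{1+s/2}}\,dt\le\eps^\delta.
\]
\item[(b)] For $0\le t\le\tau_\eps$,
\[
\|\omega_\eps(t)\|_X\le C_0\,G\big(\exp\cN^{-1}(1+C_0t)\big)\le C_0e^{1+C_0t}.
\]
\item[(c)] Suppose that $\omega_{0,\eps}\to\omega_0$ in $L^p$. Then \eqref{EI} has a unique weak solution $\omega\in L^\infty_{\rm loc}([0,\infty);Y)$ with datum $\omega_0$, and it obeys the bounds in \textup{(b)} for all $t\ge0$. For all finite $T$, $q\ge p$ and $r\ge2p/(2-p)$,
\[
\omega_\eps\to\omega\ \text{ in }C([0,T];L^q),\qquad \PP v_\eps\to K*\omega\ \text{ in }C([0,T];L^\infty\cap W^{1,r}).
\]
\end{itemize}
\end{theorem}

Theorem~\ref{main} contains (H1)--(H3). Indeed $\cM\le\cN$, so splitting the integral at $\log\Lambda$ gives, for small $\eps$,
\[
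\cM(\Lambda)\le\cN(\Lambda)\le\log\Lambda+\frac{\Lambda}{G(\Lambda)}\le\frac2\theta\,\tau_\eps.
\]
Also $\log\Lambda\le\tau_\eps$ for small $\eps$. In case (H1) we have $\cN^{-1}\le\cM^{-1}$, hence
\[
G(\exp\cN^{-1})\le F(\exp\kappa\cM^{-1})=(\cM^{-1})'.
\]
This gives (H1) after enlarging $C_0$. Since $\tau_\eps\to\infty$, (H2) holds with any $T_0$. Finally, (H3) follows from (a) and (c).

\subsection{What is new}
In the statement, the conditions on $F$ and $\alpha$ are removed, the local alternative (H2) becomes global, and the lifespan for $\LBMO$ is almost exponentially longer. The main point, however, is the proof, which rests on three observations.
\begin{enumerate}
\item The $\BMO_F$ norm is described by a single subadditive function (Lemma~\ref{mu}). Subadditivity replaces all the hypotheses on $F$.
\item The composition estimate follows by averaging over balls of one radius (Lemma~\ref{comp}). This replaces the Whitney covering, the boundary-layer estimates and the case analysis in \cite[Theorem~3 and Appendix]{H}.
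\item The assumptions \eqref{data} force $\|\omega_{0,\eps}\|_\infty\le CG(\Lambda)$. So the classical argument for bounded vorticity already gives the lifespan. It also shows that compressibility changes the transported vorticity by a term that is small in $L^\infty$. This removes $\mathrm{LMO}_F$ and the compressible transport theorem.
\end{enumerate}
The other ideas are known. The proof of (a) combines Strichartz estimates, used as in \cite{DH,H}, with the Beale--Kato--Majda argument \cite{BKM}. The $L^\infty$ bound on the data is a logarithmic inequality of the kind found in \cite{KT}. Measuring the distortion of a flow by ratios of $\ell$ comes from \cite{BK}. The proof of (c) uses Yudovich's energy method \cite{Y}.

\section{Classical tools}

Constants $C$ depend only on the parameters in Theorem~\ref{main}, and $\eps$ is always small in terms of these. Besides textbook inequalities, we quote three facts. None of them involves $\BMO_F$.

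\smallskip
\emph{Symmetric hyperbolic systems} (\cite{KM}, \cite[Chapter~4]{BCD}, \cite{DH}). For data in $H^{2+s}$, system \eqref{EC} has a unique maximal solution in $C([0,T^*);H^{2+s})$. Its norm is unbounded if $T^*<\infty$. The singular terms are skew-adjoint with constant coefficients, so uniformly in $\eps$
\begin{equation}\label{energy}
\|U(t)\|_{H^{2+s}}\le C\|U(0)\|_{H^{2+s}}\exp\Big(C\int_0^t\|\nabla U\|_\infty\Big).
\end{equation}

\emph{The Strichartz estimate in $\R^2$} (\cite{GV}, \cite[Chapter~8]{BCD}). With $|D|=(-\Delta)^{1/2}$,
\begin{equation}\label{str}
\|e^{-it|D|/\eps}g\|_{L^4(\R;L^\infty)}\le C\eps^{1/4}\|g\|_{\dot B^{3/4}_{2,1}}\le C\eps^{1/4}\|g\|_{H^1}.
\end{equation}

\emph{Properties of $\BMO$} (\cite{G}). The space $Y$ embeds in $L^q$ for $p\le q<\infty$. The Littlewood--Paley blocks satisfy $\|\Delta_jf\|_\infty\le C\|f\|_{\BMO}$ for $j\ge0$.

\smallskip
We record the usual consequences for $u=K*\omega$ with $\omega\in Y$. Since $K\in L^{3/2}+L^{p'}$ and $\|\nabla u\|_2=\|\omega\|_2$,
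\begin{equation}\label{bs}
\|u\|_\infty+\|\nabla u\|_2\le C\|\omega\|_{L^p\cap L^3}\le C\|\omega\|_Y.
\end{equation}
Let $S_N$ be the smooth cutoff to frequencies $\lesssim2^N$, for integers $N\ge1$. Summing the bounds $\|\Delta_ju\|_\infty\le C2^{-j}\|\omega\|_{\BMO}$ and using Bernstein's inequality gives
\begin{equation}\label{split}
\|\nabla S_Nu\|_\infty\le CN\|\omega\|_Y,\qquad \|u-S_Nu\|_\infty\le C2^{-N}\|\omega\|_Y.
\end{equation}
The function $m(r)=r\ell(r)$, with $m(0)=0$, is increasing, and $\inf_N(Nr+2^{-N})\le Cm(r)$. Hence
\begin{equation}\label{LL}
|u(x)-u(y)|\le C\|\omega\|_Y\,m(|x-y|).
\end{equation}
If $u\in H^{2+s}$, then $\|\nabla(u-S_Nu)\|_\infty\le C2^{-sN}\|u\|_{H^{2+s}}$. Taking $2^{sN}\approx e+\|u\|_{H^{2+s}}$ in \eqref{split} gives
\begin{equation}\label{log}
\|\nabla u\|_\infty\le C(1+\|\omega\|_Y)\log(e+\|u\|_{H^{2+s}}).
\end{equation}
Moreover $u\in L^{2p/(2-p)}$ by the Hardy--Littlewood--Sobolev inequality. A field in $L^2+L^{2p/(2-p)}$ with zero curl and zero divergence is harmonic, and therefore vanishes. In particular $\PP v=K*\curl v$ whenever $v\in L^2$ and $\curl v\in Y$.

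Finally, let $D>0$ be absolutely continuous, with $|D'|\le a\,m(D)$ for an integrable $a\ge0$. Then $|(\log\ell(D))'|\le a$, so
\begin{equation}\label{ode}
e^{-\int_0^ta}\le\frac{\ell(D(t))}{\ell(D(0))}\le e^{\int_0^ta}.
\end{equation}
This contains \emph{Osgood's lemma}: if $0\le d(t)\le\eta+\int_0^ta\,m(d)$ on $[0,T]$ and $\int_0^Ta$ stays bounded, then $\sup d\to0$ as $\eta\to0$. To see this, take $D(t)=\eta+\int_0^ta\,m(d)$.

\section{Two lemmas on $\BMO_F$}

For $f\in L^p$ and $\lambda\ge1$ define the nondecreasing function
\[
\mu_f(\lambda)=\sup\Big\{\fint_{B'}|f-f_B|\ :\ B'\subset B,\ \ \ell(B')\le\lambda\,\ell(B)\Big\}.
\]
Balls of all radii are allowed, and so is $B'=B$. Directly from the definitions,
\begin{equation}\label{normmu}
\|f\|_{\BMO_F}\le2\sup_{\lambda\ge1}\frac{\mu_f(\lambda)}{F(\lambda)}.
\end{equation}

\begin{lemma}\label{mu}
For $f\in X$ and $\lambda,\lambda'\ge1$,
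\[
\mu_f(\lambda\lambda')\le\mu_f(\lambda)+\mu_f(\lambda'),\qquad \mu_f(\lambda)\le CG(\lambda)\|f\|_X.
\]
\end{lemma}

\begin{proof}
Let $B'\subset B$ with $\ell(B')\le\lambda\lambda'\ell(B)$. Interpolating centres and radii linearly gives a continuous nested family of balls from $B'$ to $B$. One of them, $B''$, has $\ell(B'')=\min(\ell(B'),\lambda'\ell(B))$. Then
\[
\fint_{B'}|f-f_B|\le\fint_{B'}|f-f_{B''}|+\fint_{B''}|f-f_B|\le\mu_f(\lambda)+\mu_f(\lambda').
\]

For the second inequality let $\|f\|_X=1$, $B'\subset B$ and $\ell(B')\le\lambda\ell(B)$. Suppose first that $B$ has radius at most $1$. Since $\ell(\frac12B')\le2\ell(B')$,
\[
\fint_{B'}|f-f_B|\le\fint_{B'}|f-f_{B'}|+|f_{B'}-f_{\frac12B'}|+|f_{\frac12B'}-f_B|\le1+4+F(2\lambda).
\]
On a ball of radius at least $1$, the mean of $|f|$ is at most $1$ by H\"older's inequality. This settles the case where both radii are at least $1$. In the remaining case, replace $B$ by the unit ball concentric with $B'$. This preserves $\ell(B)$ and changes $f_B$ by at most $2$.

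Thus $\mu_f(\lambda)\le8F(2\lambda)$, and in particular $\mu_f\le C$ on $[1,2]$. For $\lambda\ge2$, subadditivity gives both
\[
\mu_f(\lambda)\le\mu_f(\lambda/2)+\mu_f(2)\le CF(\lambda)\quad\text{and}\quad\mu_f(\lambda)\le\lceil\log_2\lambda\rceil\,\mu_f(2)\le C(1+\log\lambda).\qedhere
\]
\end{proof}

Lemma~\ref{mu} and \eqref{normmu} show that $X\subset\LBMO$ for every $F$, which explains why no local alternative is needed. Bernicot and Hmidi \cite{BH} found a similar inclusion, also by chaining, for their spaces $L^\alpha mo_F$ with $F$ vanishing at $1$.

\begin{lemma}\label{comp}
Let $\phi$ be a $C^1$ diffeomorphism of $\R^2$ with $\frac12\le\det\nabla\phi\le2$ and
\begin{equation}\label{dist}
\beta^{-1}\le\frac{\ell(|\phi(x)-\phi(y)|)}{\ell(|x-y|)}\le\beta\qquad(x\ne y).
\end{equation}
Then $\|f\circ\phi\|_X\le CG(\beta)\|f\|_X$ for all $f\in X$.
\end{lemma}

\begin{proof}
Fix $\lambda\ge1$ and $B=B(x_0,r)$. Let $\tilde B$ be the smallest ball centred at $\phi(x_0)$ that contains $\phi(3B)$. By \eqref{dist},
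\[
\ell(\tilde B)\ge\ell(3r)/\beta\ge\ell(r)/(3\beta).
\]
Let $B'\subset B$ have radius $r'$, with $\ell(r')\le\lambda\ell(r)$. Define $\rho\in(0,1]$ by $\ell(\rho)=\beta\ell(r')$, so that $\ell(\rho)\le3\beta^2\lambda\,\ell(\tilde B)$. By \eqref{dist}, $|\phi(x)-\phi(y)|<\rho$ implies $|x-y|<r'$. Therefore
\[
B(z,\rho)\subset\phi(2B')\ \text{ for }z\in\phi(B'),\qquad
B(y,\rho)\subset\phi(3B')\subset\tilde B\ \text{ for }y\in\phi(2B').
\]
The first inclusion and Fubini's theorem give the first inequality below. The second inclusion gives the second:
\[
\int_{\phi(B')}|f-f_{\tilde B}|\le\int_{\phi(2B')}\Big(\fint_{B(y,\rho)}|f-f_{\tilde B}|\Big)dy\le|\phi(2B')|\,\mu_f(3\beta^2\lambda).
\]
Since $|\phi(2B')|\le8|B'|$, a change of variables yields
\[
\fint_{B'}|f\circ\phi-f_{\tilde B}|\le16\mu_f(3\beta^2\lambda).
\]
The choice $B'=B$ gives the same bound for $|(f\circ\phi)_B-f_{\tilde B}|$. Adding the two bounds and using Lemma~\ref{mu}, we get
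\[
\mu_{f\circ\phi}(\lambda)\le32\mu_f(3\beta^2\lambda)\le32\big(\mu_f(3)+2\mu_f(\beta)+\mu_f(\lambda)\big)\le CG(\beta)F(\lambda)\|f\|_X.
\]
We conclude by \eqref{normmu} and $\|f\circ\phi\|_p\le2\|f\|_p$.
\end{proof}

\section{Lifespan and vorticity bound}

In this section we drop the index $\eps$ from the data and the solution.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
\emph{Step 1: the initial vorticity.} By \eqref{data} and Sobolev embedding, $\|\omega_0\|_{C^s}\le Ce^{\alpha\Lambda}$. Let $r=e^{-\alpha\Lambda/s}$, so that $\ell(r)\le(1+\alpha/s)\Lambda$. Compare $\omega_0(x)$ with its means over $B(x,r)$ and $B(x,1)$. By Lemma~\ref{mu},
\begin{equation}\label{sup}
\|\omega_0\|_\infty\le r^s\|\omega_0\|_{C^s}+\mu_{\omega_0}(1+\alpha/s)+\mu_{\omega_0}(\Lambda)+\|\omega_0\|_p\le CG(\Lambda).
\end{equation}

Let $E(t)=\|U(t)\|_{H^{2+s}}$, so that $E(0)\le\eps^{-\delta/2}$. We shall fix $\theta\le1$ in Step~4, and no constant before that depends on $\theta$. Suppose that
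\[
T<T^*,\qquad T\le\tau_\eps,\qquad E\le\eps^{-\delta}\ \text{ on }[0,T].
\]
Note that $T\le\Lambda$. We show that in fact $E\le\eps^{-\delta/2}$ on $[0,T]$.

\smallskip
\emph{Step 2: the acoustic part $A=(\QQ v,c)$.} Let $f_1,f_2$ be the right-hand sides in \eqref{EC}. Their $H^1$ norms are at most $CE^2$, because $H^{1+s}$ is an algebra. The function $Z=|D|^{-1}\dv v+ic$ solves
\[
(\partial_t+i\eps^{-1}|D|)Z=|D|^{-1}\dv f_1+if_2,
\]
and $c=\operatorname{Im}Z$, $\QQ v=-\operatorname{Re}\nabla|D|^{-1}Z$. Apply Duhamel's formula and \eqref{str} to $Z$ and to $\nabla|D|^{-1}Z$. Together with Sobolev embedding, this gives
\[
\int_0^T\|A\|_\infty\le CT^{3/4}(1+T)\eps^{1/4-2\delta},\qquad\int_0^T\|A\|_{C^{1+s}}\le CT\eps^{-\delta}.
\]
Since $(1+s)(1-s/4)\ge1+s/2$, interpolation gives $\|A\|_{C^{1+s/2}}\le C\|A\|_\infty^{s/4}\|A\|_{C^{1+s}}^{1-s/4}$. By H\"older's inequality in time,
\begin{equation}\label{ac}
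\int_0^T\|A\|_{C^{1+s/2}}\le C\Lambda^2\eps^{s/16-2\delta}=C\Lambda^2\eps^{2\delta}\le\eps^\delta.
\end{equation}

\emph{Step 3: the vorticity.} Taking the curl in \eqref{EC} gives $\partial_t\omega+\dv(v\omega)=0$. As $v\in C([0,T];C^{1+s})$, its flow at time $t$ is a $C^1$ diffeomorphism. Let $\phi_t$ be the inverse and $J_t=\det\nabla\phi_t$. By Liouville's formula, $|\log J_t|\le\int_0^t\|\dv v\|_\infty$. The method of characteristics and \eqref{ac} therefore give
\begin{equation}\label{rep}
\omega(t)=J_t\,(\omega_0\circ\phi_t),\qquad\|J_t-1\|_\infty\le C\eps^\delta\le\tfrac12.
\end{equation}
Hence $\|\omega(t)\|_Y\le C\|\omega_0\|_{L^p\cap L^\infty}\le CG(\Lambda)$ by \eqref{sup}.

\smallskip
\emph{Step 4: closing the estimate.} Put $y=\log(e+E)$. In \eqref{energy}, bound $\nabla A$ by \eqref{ac} and $\nabla\PP v$ by \eqref{log}. We obtain, for some $C_1\ge1$,
\[
y(t)\le C\Lambda+C_1G(\Lambda)\int_0^ty.
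\]
Take $\theta=1/(2C_1)$. Gronwall's inequality gives, on $[0,T]$,
\[
y\le C\Lambda e^{\Lambda/2}\le\tfrac\delta2e^\Lambda=\log\eps^{-\delta/2},
\]
as claimed. By continuity of $E$ and the continuation criterion, $T^*>\tau_\eps$, and \eqref{ac} and \eqref{rep} hold up to time $\tau_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
By \eqref{LL},
\begin{equation}\label{vLL}
|v(t,x)-v(t,y)|\le a(t)\,m(|x-y|),\qquad a=C\|\omega\|_Y+\|\nabla\QQ v\|_\infty.
\end{equation}
Let $W(t)=\int_0^ta$, and apply \eqref{ode} to the distance between two trajectories. It shows that the flow, and hence its inverse $\phi_t$, satisfies \eqref{dist} with $\beta=e^{W(t)}$. Now write
\[
\omega(t)=\omega_0\circ\phi_t+(J_t-1)(\omega_0\circ\phi_t).
\]
Lemma~\ref{comp} applies to the first term. By \eqref{sup} and \eqref{rep}, the second term has norm at most $C\eps^\delta G(\Lambda)\le1$ in $L^p\cap L^\infty$, a space which embeds in $X$. Thus
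\begin{equation}\label{omW}
\|\omega(t)\|_X\le CG(e^{W(t)}).
\end{equation}
It follows that $W'\le CG(e^W)+\|\nabla\QQ v\|_\infty$. Dividing by $G(e^W)\ge1$, integrating, and using \eqref{ac}, we get $\cN(W(t))\le Ct+1$. Inserting this in \eqref{omW} proves (b).
\end{proof}

\section{The limit}

Fix $T<\infty$. Constants may now also depend on $T$ and on the bound $M$ below. One estimate gives both convergence and uniqueness. The velocities need not be close in $L^2$, so we subtract their initial difference before applying the energy method.

\begin{lemma}\label{stab}
For $i=1,2$, let $\omega_i$ be a weak solution on $[0,T]$ of
\[
\partial_t\omega_i+\dv\big((u_i+b_i)\omega_i\big)=0,\qquad u_i=K*\omega_i,\qquad b_i\in L^1(0,T;L^\infty).
\]
Assume that $\|\omega_i(t)\|_Y\le M$ for $t=0$ and for almost every $t$, and that
\[
\|\omega_1(0)-\omega_2(0)\|_{L^p\cap L^3}+\|b_1\|_{L^1L^\infty}+\|b_2\|_{L^1L^\infty}\le\eta.
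\]
Then $\|u_1-u_2\|_{L^\infty((0,T)\times\R^2)}$ is bounded by a quantity that depends only on $\eta,M,T,p$ and tends to $0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
We have
\[
u_i(t)-u_i(0)=-\int_0^t\PP\big(\omega_i(u_i+b_i)^\perp\big),
\]
since both sides are divergence free, have the same curl, and lie in $L^2+L^{2p/(2-p)}$. Also $\PP(\omega_iu_i^\perp)=\PP(u_i\cdot\nabla u_i)$.

Put $w=u_1(0)-u_2(0)$ and $z=u_1-u_2-w$. Then $z\in W^{1,1}(0,T;L^2)$, $z(0)=0$, and
\[
\partial_tz+\PP(u_1\cdot\nabla z+z\cdot\nabla u_2)=\PP h,\qquad
h=\omega_2b_2^\perp-\omega_1b_1^\perp-u_1\cdot\nabla w-w\cdot\nabla u_2.
\]
By \eqref{bs}, $\|\nabla z\|_2\le C$ and $\|w\|_\infty+\|\nabla w\|_2\le C\eta$. Hence $\|h\|_{L^1L^2}\le C\eta$.

Take the $L^2$ inner product with $z$, and let $d=\|z\|_2$. The transport term vanishes. By an integration by parts and \eqref{split},
\[
\Big|\int(z\cdot\nabla u_2)\cdot z\Big|
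=\Big|\int(z\cdot\nabla S_Nu_2)\cdot z-\int(z\cdot\nabla z)\cdot(u_2-S_Nu_2)\Big|\le Cd\,(Nd+2^{-N}).
\]
Optimizing in $N$ gives $d(t)\le C\eta+C\int_0^tm(d)$. By Osgood's lemma, $\sup d\to0$ as $\eta\to0$. Finally, Bernstein's inequality and \eqref{split}, applied to $z$, give for every $N$
\[
\|u_1-u_2\|_\infty\le C(\eta+2^Nd+2^{-N}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(c)}]
For small $\eps$ we have $\tau_\eps>T$, and by (b) the $\omega_\eps$ are bounded in $L^\infty(0,T;Y)$. Since $Y\subset L^q$ for all finite $q\ge p$, a bounded family in $Y$ that converges in $L^p$ converges in all these $L^q$. In particular $\omega_{0,\eps}\to\omega_0$ in $L^p\cap L^3$.

Apply Lemma~\ref{stab} to $\omega_\eps$ and $\omega_{\eps'}$, with $b_1=\QQ v_\eps$ and $b_2=\QQ v_{\eps'}$. Together with (a), it gives
\[
\|v_\eps-v_{\eps'}\|_{L^1(0,T;L^\infty)}\to0\qquad(\eps,\eps'\to0).
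\]
In \eqref{vLL}, $\int_0^Ta$ is bounded uniformly in $\eps$. Osgood's lemma, applied to the distance between the backward trajectories of $v_\eps$ and $v_{\eps'}$ from a common point, then yields
\[
\sup_{t\le T}\|\phi_{\eps,t}-\phi_{\eps',t}\|_\infty\to0.
\]
Moreover $|\phi_{\eps,t}(x)-x|\le\|v_\eps\|_{L^1(0,T;L^\infty)}\le C$. So for $g\in C_c^\infty$, the functions $g\circ\phi_{\eps,t}$ are supported in a fixed ball and are uniformly Cauchy. By \eqref{rep}, $\omega_\eps\in C([0,T];L^p)$ and
\[
\|\omega_\eps(t)-g\circ\phi_{\eps,t}\|_p\le C\eps^\delta+2\|\omega_{0,\eps}-g\|_p.
\]
Hence
\[
\limsup_{\eps,\eps'\to0}\ \sup_{t\le T}\|\omega_\eps(t)-\omega_{\eps'}(t)\|_p\le4\|\omega_0-g\|_p,
\]
and the right side can be made arbitrarily small. Thus $\omega_\eps$ converges to some $\omega$ in $C([0,T];L^p)$, and therefore in $C([0,T];L^q)$ for $p\le q<\infty$.

The convergence of $\PP v_\eps$ to $u=K*\omega$ follows from \eqref{bs} and the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities. In particular $v_\eps\omega_\eps\to u\omega$ in $L^1(0,T;L^p)$, so $\omega$ is a weak solution of \eqref{EI} with datum $\omega_0$. Each average in the definition of the $\BMO_F$ norm is continuous on $L^p$, so $\omega$ inherits the bounds in (b). Uniqueness follows from Lemma~\ref{stab} with $b_1=b_2=0$ and $\eta\to0$. Since $T$ was arbitrary, the proof is complete.
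\end{proof}

\end{document}
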